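\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Gabor frames over product sets]{Gabor Frames of Hyperbolic Secants over Product Sets: A Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be the hyperbolic secant or, more generally, $g(t)=(e^{at}+e^{-bt})^{-1}$ with $\re a,\re b>0$. We determine all pairs of sets $\Lambda,\Omega\subset\R$ for which
$$\{e^{2\pi i\omega t}g(t-\lambda):\lambda\in\Lambda,\ \omega\in\Omega\}$$
is a frame for $L^2(\R)$. For separated sets the condition is $D^-(\Lambda)D^-(\Omega)>1$. Riesz sequences are characterized by $D^+(\Lambda)D^+(\Omega)<1$. Earlier characterizations of frames with these windows required one of the two sets to be a lattice. The proof passes to a Gaussian window by means of a Gaussian pre-Gramian, which is inverted by a Fredholm index argument. We also show that the density criterion fails for general subsets of the plane and for general totally positive windows.
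\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Irregular Gabor frames}
For $g\in L^2(\R)$ and $\Gamma\subset\R^2$, write
$$
g_{x,\xi}(t)=e^{2\pi i\xi t}g(t-x),\qquad \cG(g,\Gamma)=\{g_{x,\xi}:(x,\xi)\in\Gamma\}.
$$
The system $\cG(g,\Gamma)$ is a \emph{frame} if
$$
\sum_{(x,\xi)\in\Gamma}|\langle f,g_{x,\xi}\rangle|^2\asymp\|f\|_2^2,\qquad f\in L^2(\R).
$$
It is a \emph{Riesz sequence} if the $L^2$-norm of a finite linear combination of its elements is comparable to the $\ell^2$-norm of the coefficients.

A set $\Gamma\subset\R^d$ is \emph{separated} if the distances between its points are bounded away from zero, and \emph{relatively separated} if it is a finite union of separated sets. Its lower Beurling density is then
$$
D^-(\Gamma)=\lim_{r\to\infty}\ \inf_{x\in\R^d}\frac{\#\big(\Gamma\cap(x+[0,r]^d)\big)}{r^d}.
$$
The upper density $D^+(\Gamma)$ is defined with the supremum.

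For the Gaussian window, a separated set $\Gamma$ gives a frame exactly when $D^-(\Gamma)>1$ \cite{Lyu,Seip,SW}. For other windows, nearly all sharp results assume that $\Gamma$ is invariant under a lattice of time shifts or of frequency shifts. This symmetry reduces the problem to a family of matrices indexed by one variable. The first case in which the reduction is unavailable is that of a \emph{product set} $\Gamma=\Lambda\times\Omega$ with two irregular factors. As far as we know, the frames over product sets have been described only for Gaussians and for the Cauchy kernel and its Fourier transform \cite{BKL}.

\subsection{Windows of secant type}
We say that $g$ is of \emph{secant type} if
\begin{equation}\label{eq:g}
g(t)=\frac1{e^{at}+e^{-bt}}=\frac{e^{bt}}{1+e^{ct}},\qquad \re a>0,\quad \re b>0,\quad c=a+b.
\end{equation}
Since $\re c>0$, the denominator has no real zeros, and $g$ is a Schwartz function with exponential decay. The choice $a=b>0$ gives the hyperbolic secant. For real $a,b$ the function $g$ is totally positive, that is, $\det(g(x_j-y_k))\ge0$ for all increasing tuples $(x_j)$ and $(y_k)$.

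\subsection{Main result}
We solve the frame problem over product sets for all these windows.

\begin{theorem}\label{thm:main}
Let $g$ be of secant type and let $\Lambda,\Omega\subset\R$ be nonempty. Then $\cG(g,\Lambda\times\Omega)$ is a frame if and only if $\Lambda$ and $\Omega$ are relatively separated and contain separated subsets $\Lambda'$ and $\Omega'$ with
$$D^-(\Lambda')\,D^-(\Omega')>1.$$
In particular, separated sets $\Lambda,\Omega$ give a frame if and only if $D^-(\Lambda)D^-(\Omega)>1$.
\end{theorem}

\begin{theorem}\label{thm:riesz}
Let $g$ be of secant type and let $\Lambda,\Omega\subset\R$ be nonempty. Then $\cG(g,\Lambda\times\Omega)$ is a Riesz sequence if and only if $\Lambda$ and $\Omega$ are separated and
$$D^+(\Lambda)\,D^+(\Omega)<1.$$
\end{theorem}

Both hypotheses matter. Over general separated subsets of $\R^2$, no finite density makes the system of the hyperbolic secant complete (Proposition~\ref{prop:nonproduct}). There are also totally positive windows for which Theorem~\ref{thm:main} fails, even with $\Lambda=\Z$ (Proposition~\ref{prop:tp}). We do not determine all windows that satisfy Theorem~\ref{thm:main}.

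\subsection{Previous work}
Janssen and Strohmer \cite{JS} proved that the hyperbolic secant generates a frame over $\alpha\Z\times\beta\Z$ if and only if $\alpha\beta<1$. They expressed its Zak transform through that of a Gaussian. De Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{DGLST} recently obtained the same criterion for every continuous, integrable, totally positive window.

The next level of generality consists of the semi-regular sets $\Lambda\times\beta\Z$ and $\alpha\Z\times\Omega$. Gr\"ochenig, Romero and St\"ockler \cite{GRS} settled the first type for totally positive windows of Gaussian type. Ulanovskii and Zlotnikov \cite{UZ} gave sufficient conditions for ratios of exponential polynomials, and Belov and Semenov \cite{BS} found a criterion for the Poisson kernel. The closest predecessor of Theorem~\ref{thm:main} is the work of Baranov and Belov \cite{BB}, which gives the sharp density criterion for windows of secant type over semi-regular sets of both types.

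For two irregular factors, Belov, Kulikov and Lyubarskii \cite{BKL} treated the Cauchy kernel. Their criterion involves the gaps of one factor and a Paley--Wiener sampling property of the other, and it is not a density condition.

The necessity of the density inequalities above follows from the general theory in \cite{GOR}. The new assertion is their sufficiency when neither factor is a lattice.

\subsection{A comparison theorem}
Both theorems follow from an exact relation between secants and Gaussians. Let $\alpha>0$. We call an increasing separated sequence $\lambda_j=\alpha j+\delta_j$, $j\in\Z$, \emph{$\alpha$-balanced} if
$$
\sup_{k\le l}\Big|\sum_{j=k}^l\delta_j\Big|<\infty .
$$
The individual perturbations $\delta_j$ may be much larger than $\alpha$. To the window \eqref{eq:g} we attach the Gaussian
\begin{equation}\label{eq:gamma}
\gamma(t)=e^{bt-c\,q(t)},\qquad q(t)=\frac{t^2}{2\alpha}+\frac t2 .
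\end{equation}

\begin{theorem}\label{thm:comparison}
Let $\Lambda=(\lambda_j)_{j\in\Z}$ be $\alpha$-balanced. There are a continuous function $m$ with $|m|\asymp1$ on $\R$ and a bounded invertible matrix $A$ on $\ell^2(\Z)$ such that
\begin{equation}\label{eq:expansion}
m(t)\,\gamma(t-\alpha n)=\sum_{j\in\Z}A_{jn}\,g(t-\lambda_j),\qquad n\in\Z,\ t\in\R.
\end{equation}
Consequently, for every relatively separated $\Omega\subset\R$, the system $\cG(g,\Lambda\times\Omega)$ is a frame, a Riesz sequence, or complete, if and only if $\cG(\gamma,\alpha\Z\times\Omega)$ has the same property.
\end{theorem}

\subsection{Proof technique}
Multiplication by $m$ commutes with all modulations, and $A$ acts on the time index only. This is why \eqref{eq:expansion} can be used without any structure in $\Omega$.

We obtain \eqref{eq:expansion} from a partial fraction expansion in the variable $z=e^{ct}$. For $\Lambda=\alpha\Z$ it is a form of the identity of Janssen and Strohmer. The use of this variable and of canonical products for secants is taken from \cite{BB}, and for Gaussians from \cite{BBG}.

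Up to invertible diagonal factors, $A$ turns out to be the pre-Gramian
\begin{equation}\label{eq:G}
G_\delta=\big(\gamma(\alpha j+\delta_j-\alpha n)\big)_{j,n\in\Z},
\end{equation}
which is totally positive when $a,b$ are real. We invert it by the method of \cite[Thm.~1.2]{DGLST}: prove surjectivity along a whole path of perturbations, deduce the Fredholm property, and read off the index at a convolution operator. In \cite{DGLST} the surjectivity comes from total positivity and requires the $\delta_j$ to stay within one period. Here it comes from \eqref{eq:expansion} itself, so that large perturbations and complex parameters are allowed. For $a=b>0$, the invertibility of $G_\delta$ also follows from the description of complete interpolating sequences in \cite{BBG}.

Finally, a strict density inequality leaves enough room to pass to a balanced subset or superset of $\Lambda$.

\subsection{Outline}
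Section~2 recalls the density theorems and constructs balanced sequences. Section~3 contains the invertibility criterion. Theorem~\ref{thm:comparison} is proved in Section~4, and Theorems~\ref{thm:main} and~\ref{thm:riesz} in Section~5. Section~6 gives the two counterexamples.

\section{Densities and Gabor systems}

\subsection{Density theorems}
For relatively separated $\Lambda,\Omega\subset\R$, the definition gives
\begin{equation}\label{eq:product}
D^\pm(\Lambda\times\Omega)=D^\pm(\Lambda)\,D^\pm(\Omega).
\end{equation}
Write $V_hf(x,\xi)=\langle f,h_{x,\xi}\rangle$. We use the following known facts, for which see \cite[Thm.~12.2.1]{Gro}, \cite{CDH} and \cite{GOR}, respectively.

\begin{proposition}\label{prop:known}
Let $h\ne0$ be a Schwartz function and $\Gamma\subset\R^2$.
\begin{enumerate}[(i)]
\item For all $f\in L^2(\R)$,
$$\sum_{k\in\Z^2}\ \sup_{k+[0,1]^2}|V_hf|^2\le C_h\|f\|_2^2 .$$
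\item $\cG(h,\Gamma)$ satisfies the upper frame inequality if and only if $\Gamma$ is relatively separated.
\item If $\cG(h,\Gamma)$ is a frame, then $D^-(\Gamma)>1$. If it is a Riesz sequence, then $\Gamma$ is separated and $D^+(\Gamma)<1$.
\end{enumerate}
\end{proposition}

For Gaussians the converse of (iii) holds \cite{Lyu,Seip,SW}.

\begin{theorem}\label{thm:LS}
Let $h(t)=e^{-\pi(u+iv)t^2+\kappa t}$ with $u>0$, $v\in\R$, $\kappa\in\C$, and let $\Gamma\subset\R^2$ be separated. If $D^-(\Gamma)>1$, then $\cG(h,\Gamma)$ is a frame. If $D^+(\Gamma)<1$, then it is a Riesz sequence.
\end{theorem}

The cited papers treat $h(t)=e^{-\pi t^2}$, and the general case reduces to this one. Multiplication by $e^{\pi ivt^2}$ removes $v$ and replaces $(x,\xi)$ by $(x,\xi+vx)$. The parameter $\kappa$ amounts to a time-frequency shift of the window, and $u$ to a dilation. Altogether, $\Gamma$ is replaced by its image under an area-preserving affine map, which does not change the densities \cite{Lan}.

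\subsection{Balanced sequences}
The following selection lemma is a variant of a familiar construction for Riesz bases of exponentials, cf.\ \cite{Avd,Seip95}.

\begin{lemma}\label{lem:balanced}
Let $\Lambda\subset\R$ be separated and $\alpha>0$.
\begin{enumerate}[(i)]
\item If $D^-(\Lambda)>1/\alpha$, then $\Lambda$ contains an $\alpha$-balanced sequence.
\item If $D^+(\Lambda)<1/\alpha$, then $\Lambda$ is contained in an $\alpha$-balanced sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a large integer and consider the blocks $[x_r,x_{r+1})$, where $x_r=rN\alpha$ and $r\in\Z$. In each block we select $N$ points and label them increasingly by $j=rN,\dots,rN+N-1$. Then $|\delta_j|\le N\alpha$. Let $S_r$ be the sum of the $\delta_j$ over the block, so that $|S_r|\le N^2\alpha$. We show that each block admits one selection with $S_r<0$ and another with $S_r>0$.

\textbf{Step 1. Subsets.}
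In case (i) there are $\alpha'<\alpha$ and $C>0$ such that every interval $I$ contains at least $|I|/\alpha'-C$ points of $\Lambda$. For large $N$, every block contains at least $N$ points. The $i$-th smallest of them is at most $x_r+\alpha'(i+C)$. Selecting the $N$ smallest points therefore gives
$$
S_r\le\sum_{i=1}^N\big(\alpha'(i+C)-\alpha(i-1)\big)=-\tfrac12(\alpha-\alpha')N^2+O(N).
$$
This is negative for large $N$, uniformly in $r$. In the same way, the $N$ largest points give $S_r>0$.

\textbf{Step 2. Supersets.}
In case (ii) there are $\alpha'>\alpha$ and $C>0$ such that every interval $I$ contains at most $|I|/\alpha'+C$ points of $\Lambda$. For large $N$, a block contains $n\le N$ points of $\Lambda$. We keep these and add $K=N-n$ new ones.

The interval $[x_r,x_r+\alpha)$ has a subinterval of length $\alpha/(N+1)$ whose interior misses $\Lambda$. Place the new points at equal distances in its middle third. The $i$-th largest old point of the block is at most $x_{r+1}-\alpha'(i-C)$. Hence
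\begin{align*}
S_r&\le\sum_{i=1}^{n}\big(\alpha i-\alpha'(i-C)\big)+\sum_{i=1}^K\big(\alpha-\alpha(i-1)\big)\\
&=-\tfrac12(\alpha'-\alpha)n^2-\tfrac12\alpha K^2+O(N).
\end{align*}
Since $n+K=N$, this is negative for large $N$. Placing the new points in $[x_{r+1}-\alpha,x_{r+1})$ instead gives $S_r>0$. With either choice in each block, the enlarged set is separated.

\textbf{Step 3. Choice of signs.}
For $r=0,1,2,\dots$ in turn, choose $S_r<0$ if $S_0+\dots+S_{r-1}\ge0$, and $S_r>0$ otherwise. All these partial sums then have modulus at most $N^2\alpha$. Proceed likewise for $r=-1,-2,\dots$. Incomplete blocks contribute at most $N^2\alpha$ each, so the sequence is $\alpha$-balanced.
\end{proof}

\section{Operator theory tools}

In this section $B=(B_{jn})_{j,n\in\Z}$ denotes a matrix with
$$|B_{jn}|\le C(1+|j-n|)^{-s}$$
for some $s>1$. It is bounded on $c_0(\Z)$ and on every $\ell^p(\Z)$.

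\subsection{Two known results}
The first is \cite[Thm.~3.3]{DGLST}, a special case of a theorem of Seidel \cite{Sei}. The second is the spectral invariance theorem of \cite{SS,Tes}.

\begin{theorem}\label{thm:fredholm}
If $B$ is surjective on $\ell^1(\Z)$, then it is a Fredholm operator on $\ell^1(\Z)$.
\end{theorem}

\begin{theorem}\label{thm:invariance}
If $B$ is invertible on $\ell^p(\Z)$ for one $p\in[1,\infty]$, then it is invertible for all such $p$.
\end{theorem}

\subsection{An invertibility criterion}
The next statement isolates the index argument of \cite[Sec.~5]{DGLST}.

\begin{proposition}\label{prop:criterion}
Let $B^\theta$, $0\le\theta\le1$, be matrices with
\begin{equation}\label{eq:path}
|B^\theta_{jn}|\le Ce^{-|j-n|},\qquad |B^\theta_{jn}-B^{\theta'}_{jn}|\le C|\theta-\theta'|e^{-|j-n|}.
\end{equation}
Assume that $B^0_{jn}$ depends only on $j-n$. Assume also that for each $\theta$ there is $\kappa_\theta>0$ with $\|B^\theta y\|_\infty\ge\kappa_\theta\|y\|_\infty$ for all finitely supported $y$. Then $B^1$ is invertible on $\ell^2(\Z)$.
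\end{proposition}

\begin{proof}
Each $B^\theta$ is bounded below on $c_0(\Z)$. Its adjoint, the transposed matrix $L^\theta$, is therefore surjective on $\ell^1(\Z)$. By Theorem~\ref{thm:fredholm}, $L^\theta$ is Fredholm. By \eqref{eq:path}, the map $\theta\mapsto L^\theta$ is continuous in the operator norm of $\ell^1(\Z)$, so the Fredholm index is constant \cite[Ch.~IV, \S5]{Kato}.

The operator $L^0$ is convolution with a sequence $v\in\ell^1(\Z)$. By surjectivity, there is $u\in\ell^1(\Z)$ such that $v*u$ is the unit of the convolution algebra. Thus $L^0$ is invertible and the index is zero.

Hence $L^1$ is surjective with index zero, and so invertible on $\ell^1(\Z)$. By Theorem~\ref{thm:invariance} it is invertible on $\ell^2(\Z)$, and so is its transpose $B^1$.
\end{proof}

\section{From secants to Gaussians}

Throughout this section $\lambda_j=\alpha j+\delta_j$ is $\alpha$-balanced, and $g$, $\gamma$, $q$ are given by \eqref{eq:g} and \eqref{eq:gamma}. Put
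$$
\rho=\re c>0,\qquad \sigma=\inf_j(\lambda_{j+1}-\lambda_j)>0,\qquad z_j=e^{c\lambda_j}.
$$
Define $s_n$ by $s_0=0$ and $s_{n+1}-s_n=\delta_n$. Both $(s_n)$ and $(\delta_n)$ are bounded.

For $n\in\Z$, let
$$
T_n(z)=\prod_{j\ge n}\Big(1+\frac z{z_j}\Big)\prod_{j<n}\Big(1+\frac{z_j}z\Big),\qquad z\in\C\setminus\{0\}.
$$
The product converges locally uniformly, because $|z_{j+1}/z_j|\ge e^{\rho\sigma}$. Its zeros are the points $-z_j$, and they are simple. Directly from the definition,
\begin{equation}\label{eq:Trec}
T_n(z)=\frac z{z_n}\,T_{n+1}(z).
\end{equation}

\subsection{The multiplier}
The balance condition enters through the following lemma.

\begin{lemma}\label{lem:m}
The function
\begin{equation}\label{eq:m}
m(t)=\frac{\exp\big(c\,(q(t-\alpha n)+s_n)\big)}{T_n(e^{ct})},\qquad t\in\R,
\end{equation}
does not depend on $n$. It is continuous and satisfies $|m|\asymp1$.
\end{lemma}

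\begin{proof}
The function $|1+e^{cx}|$ has no real zeros. It tends to $1$ as $x\to-\infty$ and to $\infty$ as $x\to\infty$, so it has a positive lower bound on $\R$. In particular, $T_n(e^{ct})\ne0$ and \eqref{eq:m} is continuous.

We have $q(u)-q(u-\alpha)=u$. Replacing $n$ by $n+1$ therefore multiplies the numerator of \eqref{eq:m} by
$$e^{c(-(t-\alpha n)+\delta_n)}=e^{-c(t-\lambda_n)}.$$
By \eqref{eq:Trec}, the denominator is multiplied by the same factor.

Given $t$, choose $n$ with $\alpha n\le t<\alpha(n+1)$. The numerator then has modulus $\asymp1$, because $(s_n)$ is bounded. The factors of the denominator are of the form $1+e^{cx_j}$ with real $x_j\le C-\alpha|j-n|$, where $C$ is independent of $n$ and $t$. Each of them is bounded away from zero, and $|e^{cx_j}|\le e^{\rho C}e^{-\rho\alpha|j-n|}$. Hence the denominator also has modulus $\asymp1$.
\end{proof}

\subsection{The expansion}
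Set
$$
P_j=\prod_{i\ne j}\big(1-e^{-c|\lambda_i-\lambda_j|}\big),\qquad d_j=\frac{\exp\big(c\,(q(\delta_j)+s_j)\big)}{P_j}.
$$
Since $|\lambda_i-\lambda_j|\ge\sigma|i-j|$, we have $|P_j|\asymp1$, and thus $|d_j|\asymp1$.

\begin{proposition}\label{prop:expansion}
The identity \eqref{eq:expansion} holds with $m$ as in \eqref{eq:m} and
\begin{equation}\label{eq:A}
A_{jn}=(-1)^{j-n}\,d_j\,\gamma(\lambda_j-\alpha n).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:gamma},
\begin{equation}\label{eq:mgamma}
m(t)\gamma(t-\alpha n)=\frac{e^{cs_n+b(t-\alpha n)}}{T_n(e^{ct})}.
\end{equation}
We expand $1/T_n$ into partial fractions.

\textbf{Step 1. Estimates on circles.}
Let $r_l=e^{\rho(\lambda_{l-1}+\lambda_l)/2}$. On the circle $|z|=r_l$ we have
$$
|z/z_j|\le e^{-\rho\sigma(j-l+\frac12)}\quad(j\ge l),\qquad |z_j/z|\le e^{-\rho\sigma(l-j-\frac12)}\quad(j<l).
$$
Consequently,
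$$
|T_l(z)|\ge\kappa:=\prod_{i\ge0}\big(1-e^{-\rho\sigma(i+\frac12)}\big)^2>0 .
$$
By \eqref{eq:Trec},
$$
T_n=T_l\prod_{n\le j<l}\frac z{z_j}\quad(l>n),\qquad T_n=T_l\prod_{l\le j<n}\frac{z_j}z\quad(l<n).
$$
In both cases we obtain
$$
|T_n(z)|\ge\kappa\,e^{\rho\sigma(l-n)^2/2},\qquad |z|=r_l .
$$

Fix $z\neq 0$ with $T_n(z)\ne0$, and apply the residue theorem to
$$\zeta\mapsto\frac1{T_n(\zeta)(\zeta-z)}$$
on the annulus $r_{-l}<|\zeta|<r_l$. Both boundary integrals tend to zero as $l\to\infty$. Thus $1/T_n(z)$ is the sum of the principal parts of $1/T_n$ at the points $-z_j$.

\textbf{Step 2. The principal parts.}
At $z=-z_j$, the function $T_j(z)/(1+z/z_j)$ takes the value $P_j$. By \eqref{eq:Trec}, the quotient $T_j/T_n$ is a constant multiple of $z^{n-j}$. Its value at $z_j=e^{c\lambda_j}$ is found by comparing \eqref{eq:m} for the indices $j$ and $n$ at $t=\lambda_j$. This gives
$$
\frac{T_j}{T_n}(-z_j)=(-1)^{j-n}\exp\big(c\,(q(\delta_j)+s_j-q(\lambda_j-\alpha n)-s_n)\big).
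$$
Writing $1/T_n=(T_j/T_n)/T_j$ near $-z_j$, we conclude from Step~1 that
$$
\frac{e^{cs_n}}{T_n(z)}=\sum_{j\in\Z}(-1)^{j-n}\,d_j\,\frac{e^{-c\,q(\lambda_j-\alpha n)}}{1+z/z_j}.
$$
The series converges absolutely, because of the Gaussian factor.

\textbf{Step 3. Conclusion.}
Substitute $z=e^{ct}$ and multiply by $e^{b(t-\alpha n)}$. By \eqref{eq:g},
$$
\frac{e^{b(t-\alpha n)}}{1+e^{c(t-\lambda_j)}}=e^{b(\lambda_j-\alpha n)}g(t-\lambda_j).
$$
Together with \eqref{eq:mgamma}, this proves the claim.
\end{proof}

\subsection{Invertibility of the pre-Gramian}
With $J=\operatorname{diag}((-1)^j)$, formula \eqref{eq:A} reads
\begin{equation}\label{eq:AG}
A=\operatorname{diag}(d_j)\,J\,G_\delta\,J,
\end{equation}
where $G_\delta$ is the matrix \eqref{eq:G}. The outer factors are bounded and invertible on every $\ell^p(\Z)$.

\begin{proposition}\label{prop:invertible}
For every $\alpha$-balanced sequence, $G_\delta$ is bounded and invertible on $\ell^2(\Z)$.
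\end{proposition}

\begin{proof}
\textbf{Step 1. A lower bound on $c_0(\Z)$.}
The Fourier transform of $\gamma$ has no zeros. Hence the Gram matrix of the translates $\gamma(\cdot-\alpha n)$ is a convolution matrix with a strictly positive symbol. By Wiener's lemma its inverse has summable entries. So there is $h\in L^1(\R)$ such that $\langle\gamma(\cdot-\alpha n),h\rangle$ equals $1$ for $n=0$ and $0$ otherwise. For finitely supported $y$, this gives
$$
\|y\|_\infty\le\|h\|_1\Big\|\sum_ny_n\gamma(\cdot-\alpha n)\Big\|_\infty .
$$
By Lemma~\ref{lem:m} and Proposition~\ref{prop:expansion}, the right-hand side is at most
$$
C\Big\|\sum_j(Ay)_j\,g(\cdot-\lambda_j)\Big\|_\infty\le C'\|Ay\|_\infty ,
$$
since $\sum_j|g(t-\lambda_j)|$ is bounded. By \eqref{eq:AG}, it follows that $\|G_\delta y\|_\infty\ge\kappa\|y\|_\infty$ for some $\kappa>0$.

\textbf{Step 2. A path to the lattice.}
For $0\le\theta\le1$, the sequence $\alpha j+\theta\delta_j$ is again $\alpha$-balanced, with gaps at least $\min(\alpha,\sigma)$. Step~1 therefore applies to every matrix $B^\theta=G_{\theta\delta}$. The estimates \eqref{eq:path} hold because $(\delta_j)$ is bounded and $\gamma$, $\gamma'$ have Gaussian decay. Finally, $B^0_{jn}=\gamma(\alpha(j-n))$ depends only on $j-n$. Proposition~\ref{prop:criterion} shows that $B^1=G_\delta$ is invertible.
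\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The first assertion follows from Lemma~\ref{lem:m}, Propositions~\ref{prop:expansion} and~\ref{prop:invertible}, and \eqref{eq:AG}.

Let $\Omega$ be relatively separated. By Proposition~\ref{prop:known}(ii), the synthesis operators
$$
U_gy=\sum_{j,\omega}y_{j\omega}\,g_{\lambda_j,\omega},\qquad U_\gamma y=\sum_{n,\omega}y_{n\omega}\,\gamma_{\alpha n,\omega}
$$
are bounded from $\ell^2(\Z\times\Omega)$ to $L^2(\R)$. Multiplying \eqref{eq:expansion} by $e^{2\pi i\omega t}$ yields
$$
m\cdot U_\gamma y=U_g(A\otimes I)y,
$$
first for finitely supported $y$ and then for all $y$. Multiplication by $m$ and the operator $A\otimes I$ are both invertible. Hence $U_g$ is surjective, is bounded below, or has dense range, exactly when $U_\gamma$ does. These three properties characterize frames, Riesz sequences, and complete systems.
\end{proof}

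\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:riesz}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. Sufficiency.}
Let $\Lambda',\Omega'$ be as in the statement, and choose $\alpha$ with
$$
\frac1{D^-(\Lambda')}<\alpha<D^-(\Omega').
$$
By Lemma~\ref{lem:balanced}(i), $\Lambda'$ contains an $\alpha$-balanced sequence $\Lambda''$. The set $\alpha\Z\times\Omega'$ is separated and has lower density $D^-(\Omega')/\alpha>1$. By Theorem~\ref{thm:LS}, $\cG(\gamma,\alpha\Z\times\Omega')$ is a frame. By Theorem~\ref{thm:comparison}, so is $\cG(g,\Lambda''\times\Omega')$.

The larger system $\cG(g,\Lambda\times\Omega)$ inherits the lower frame bound. Its upper bound follows from Proposition~\ref{prop:known}(ii).

\textbf{Step 2. Necessity.}
Suppose that $\cG(g,\Gamma)$, $\Gamma=\Lambda\times\Omega$, is a frame with lower bound $A_0$. By Proposition~\ref{prop:known}(ii), $\Gamma$ is relatively separated, and hence so are $\Lambda$ and $\Omega$. Let $N$ bound the number of points of $\Gamma$ in a closed unit square.

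For $0<\varepsilon<\frac12$, choose maximal $\varepsilon$-separated subsets $\Lambda'\subset\Lambda$ and $\Omega'\subset\Omega$, and put $\Gamma'=\Lambda'\times\Omega'$. Assign to each $p\in\Gamma$ a point $p'\in\Gamma'$ with $|p-p'|_\infty<\varepsilon$. Each $p'$ is used at most $N$ times.

Let $\tilde g(t)=tg(t)$. We have
$$
|\partial_xV_gf|=|V_{g'}f|,\qquad |\partial_\xi(e^{2\pi ix\xi}V_gf)|=2\pi|V_{\tilde g}f|.
$$
Changing one coordinate at a time, we obtain
$$
|V_gf(p)|\le|V_gf(p')|+\varepsilon\sup_{p+[-1,1]^2}|V_{g'}f|+2\pi\varepsilon\sup_{p+[-1,1]^2}|V_{\tilde g}f|.
$$
Take $\ell^2$-norms over $p\in\Gamma$ and use Proposition~\ref{prop:known}(i). This gives
$$
A_0^{1/2}\|f\|_2\le N^{1/2}\Big(\sum_{p'\in\Gamma'}|V_gf(p')|^2\Big)^{1/2}+C\varepsilon\|f\|_2,
$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$, therefore, $\cG(g,\Gamma')$ is a frame. Proposition~\ref{prop:known}(iii) and \eqref{eq:product} yield $D^-(\Lambda')D^-(\Omega')>1$.
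\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
Necessity follows from Proposition~\ref{prop:known}(iii) and \eqref{eq:product}. Conversely, choose $\alpha$ with
$$D^+(\Omega)<\alpha,\qquad D^+(\Lambda)<1/\alpha.$$
By Lemma~\ref{lem:balanced}(ii), $\Lambda$ lies in an $\alpha$-balanced sequence $\Lambda''$. Since $D^+(\alpha\Z\times\Omega)<1$, Theorems~\ref{thm:LS} and~\ref{thm:comparison} show that $\cG(g,\Lambda''\times\Omega)$ is a Riesz sequence. So is its subsystem $\cG(g,\Lambda\times\Omega)$.
\end{proof}

\section{Limits of the density criterion}

\subsection{General subsets of the plane}
Unlike the Gaussian, the hyperbolic secant admits no sufficient density condition without the product structure. The reason is the classical fact that its ambiguity function vanishes on a family of hyperbolas.

\begin{proposition}\label{prop:nonproduct}
Let $g(t)=1/\cosh\pi t$. For every $D>0$ there is a separated set $\Gamma\subset\R^2$ with $D^-(\Gamma)>D$ such that $\cG(g,\Gamma)$ is not complete.
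\end{proposition}

\begin{proof}
For $x\ne0$,
$$
g(t)g(t-x)\sinh\pi x=\tanh\pi t-\tanh\pi(t-x)=\pi\int_0^xg(t-s)^2\,ds .
$$
The right-hand side is a convolution with the indicator function of an interval of length $|x|$. Its Fourier transform therefore vanishes at $\xi$ whenever $x\xi\in\Z\setminus\{0\}$. At all such points $\langle g,g_{x,\xi}\rangle=0$.

Let $\varepsilon>0$. For each $(x,\xi)\in\varepsilon\Z^2$ with $\max(|x|,|\xi|)\ge4/\varepsilon$, change the coordinate of smaller modulus by at most $\varepsilon/4$ so that $x\xi$ becomes a nonzero integer. The resulting points form a separated set $\Gamma$ of density $\varepsilon^{-2}$, and $g$ is orthogonal to $\cG(g,\Gamma)$.
\end{proof}

\subsection{General totally positive windows}
For $w>0$, let $g_w$ be the function with Fourier transform
$$
h(\xi)=e^{-\pi\xi^2}\frac{w^2}{w^2+\xi^2}.
$$
By Schoenberg's theorem \cite{Sch}, $g_w$ is totally positive of Gaussian type. It generates a frame over $\Lambda\times\beta\Z$ for every separated $\Lambda$ with $D^-(\Lambda)>\beta$ \cite{GRS}. Nevertheless, Theorem~\ref{thm:main} does not extend to these windows.

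\begin{proposition}\label{prop:tp}
For every $D<2$ there are $w>0$ and a separated set $\Omega$ with $D^-(\Omega)>D$ such that $\cG(g_w,\Z\times\Omega)$ is not a frame.
\end{proposition}

\begin{proof}
\textbf{Step 1. Construction of $\Omega$.}
Fix an integer $N\ge2$ with $2-2/N>D$. Put $y_k=1$ for $k\in N\Z$ and $y_k=-w$ otherwise. Consider the $N$-periodic function
$$F(\xi)=\sum_{k\in\Z}y_kh(\xi-k).$$
As $w\to0$, we have $F(k)=-w+O(w^2)$ for integers $k\notin N\Z$, while
$$
w^{-2}F(\xi)\to\sum_{l\in N\Z}\frac{e^{-\pi(\xi-l)^2}}{(\xi-l)^2}>0,\qquad \xi\in\Z+\tfrac12 .
$$
For small $w$, therefore, $F$ has a zero in each of the intervals $(k-\frac12,k)$ and $(k,k+\frac12)$, $1\le k\le N-1$. Choose one zero in each interval, and let $\Omega$ be the $N$-periodic extension of this finite set. Then $\Omega$ is separated and has density $2-2/N$.

\textbf{Step 2. Failure of the lower bound.}
Suppose that $\cG(g_w,\Z\times\Omega)$ has a lower frame bound $A_0>0$. After the Fourier transform, so does the system $\{e^{2\pi il\xi}h(\xi-\omega):l\in\Z,\ \omega\in\Omega\}$. Test it with $\sum_{|k|\le R}y_k\mathbf 1_{[k,k+\varepsilon]}$, where $0<\varepsilon<1$. Parseval's identity gives
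$$
A_0\sum_{|k|\le R}y_k^2\le\frac1\varepsilon\int_0^\varepsilon\sum_{\omega\in\Omega}\Big|\sum_{|k|\le R}y_kh(x+k-\omega)\Big|^2dx .
$$
Letting $\varepsilon\to0$ and using that $h$ is even, we obtain
$$
A_0\sum_{|k|\le R}y_k^2\le\sum_{\omega\in\Omega}\Big|\sum_{|k|\le R}y_kh(\omega-k)\Big|^2 .
$$
Since $F(\omega)=0$, the inner sum is also the negative of the sum over $|k|>R$. Its modulus is therefore at most $Ce^{-||\omega|-R|}$. Thus the right-hand side stays bounded as $R\to\infty$, whereas the left-hand side tends to infinity. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avd} S.~A. Avdonin, On the question of Riesz bases of exponential functions in $L^2$, \emph{Vestnik Leningrad. Univ. Mat. Meh. Astronom.} 13 (1974), 5--12.

\bibitem{BB} A. Baranov and Yu. Belov, Irregular sampling for hyperbolic secant type functions, \emph{Adv. Math.} 458 (2024).

\bibitem{BBG} A. Baranov, Yu. Belov and K. Gr\"ochenig, Complete interpolating sequences for the Gaussian shift-invariant space, \emph{Appl. Comput. Harmon. Anal.} 61 (2022), 191--201.

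\bibitem{BKL} Yu. Belov, A. Kulikov and Yu. Lyubarskii, Irregular Gabor frames of Cauchy kernels, \emph{Appl. Comput. Harmon. Anal.} 57 (2022), 101--104.

\bibitem{BS} Yu. Belov and A.~V. Semenov, Irregular Gabor frames for the Poisson kernel, arXiv:2610.30037.

\bibitem{CDH} O. Christensen, B. Deng and C. Heil, Density of Gabor frames, \emph{Appl. Comput. Harmon. Anal.} 7 (1999), 292--304.

\bibitem{DGLST} J. de Dios Pont, K. Gr\"ochenig, L. Liehr, I. Shafkulovska and M.~A. Taylor, Gabor frames of totally positive functions: a complete characterization, arXiv:2608.04992.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a and J.~L. Romero, Deformation of Gabor systems, \emph{Adv. Math.} 277 (2015), 388--425.

\bibitem{GRS} K. Gr\"ochenig, J.~L. Romero and J. St\"ockler, Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions, \emph{Invent. Math.} 211 (2018), 1119--1148.

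\bibitem{JS} A.~J.~E.~M. Janssen and T. Strohmer, Hyperbolic secants yield Gabor frames, \emph{Appl. Comput. Harmon. Anal.} 12 (2002), 259--267.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem{Lan} H.~J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \emph{Acta Math.} 117 (1967), 37--52.

\bibitem{Lyu} Yu. Lyubarskii, Frames in the Bargmann space of entire functions, in \emph{Entire and Subharmonic Functions}, Adv. Soviet Math. 11, Amer. Math. Soc., 1992, 167--180.

\bibitem{Sch} I.~J. Schoenberg, On P\'olya frequency functions. I, \emph{J. Analyse Math.} 1 (1951), 331--374.

\bibitem{Sei} M. Seidel, On semi-Fredholm band-dominated operators, \emph{Integral Equations Operator Theory} 83 (2015), 35--47.

\bibitem{Seip} K. Seip, Density theorems for sampling and interpolation in the Bargmann--Fock space. I, \emph{J. Reine Angew. Math.} 429 (1992), 91--106.

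\bibitem{Seip95} K. Seip, On the connection between exponential bases and certain related sequences in $L^2(-\pi,\pi)$, \emph{J. Funct. Anal.} 130 (1995), 131--160.

\bibitem{SW} K. Seip and R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space. II, \emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\bibitem{SS} C.~E. Shin and Q. Sun, Stability of localized operators, \emph{J. Funct. Anal.} 256 (2009), 2417--2439.

\bibitem{Tes} R. Tessera, Left inverses of matrices with polynomial decay, \emph{J. Funct. Anal.} 259 (2010), 2793--2813.

\bibitem{UZ} A. Ulanovskii and I. Zlotnikov, Sampling in quasi shift-invariant spaces and Gabor frames generated by ratios of exponential polynomials, \emph{Math. Ann.} 391 (2025).

\end{thebibliography}
\end{document}
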